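\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\relint}{relint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Tropical Severi varieties with any number of nodes]{Finiteness and undecidability for tropical Severi varieties with any number of nodes}
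\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dickenstein, Herrero and Tabera showed that the tropical Severi variety of univariate polynomials with two double roots consists of cones of three types, governed by divisibility conditions on the exponents. We prove that for every number of double roots finitely many types suffice, independently of the degree, and that each cone is specified by boundedly many exponents and residue classes. The list of types is also finite for plane curves and hypersurfaces with prescribed singularities, uniformly over all supports. The arithmetic, however, changes. From four double roots on, divisibility conditions do not suffice, and for any large enough fixed number of double roots the conditions on the exponents encode all recursively enumerable sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

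A Severi variety parametrizes the members of a linear system that have a given number $\delta$ of nodes. When the system is spanned by the monomials with exponents in a finite set $A\subset\Z^m$, the tropical Severi variety records which valuations the coefficients of such a member can have. For lattice polygons, Mikhalkin~\cite{Mi} computed Severi degrees from the tropical curves that pass through points in general position. The cones to which these curves belong can be read off from regular subdivisions of $A$. For $\delta=1$ the whole tropical variety is known, for every $A$~\cite{GKZ,DFS}.

With two or more nodes, subdivisions are not enough. Katz~\cite{Ka} found a maximal cone of a tropical variety of binodal curves that lies in no cone of the secondary fan of the same dimension, and Yang~\cite{Y1,Y2} obtained partial descriptions for general $\delta$. The complete descriptions that we know of stop at two nodes. They include Esterov's Pl\"ucker formulas~\cite{Es}; see also Voorhaar~\cite{Vo} on the Morse discriminant, and Esterov, Vladimirov and Yuran~\cite{EVY} on the singular locus of univariate sparse discriminants.

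Our starting point is the work of Dickenstein, Herrero and Tabera~\cite{DHT}. For $n\ge2\delta$, let $Sev_n^\delta$ be the closure of the set of polynomials of degree $n$ with $\delta$ distinct double roots, and let $\T(Sev_n^\delta)\subset\R^{n+1}$ be its tropicalization. They proved that $\T(Sev_n^2)$ is a union of cones of three types. Cones of the third type have a \emph{hidden tie} between two points that lie above the Newton polygon. Their answer has two features. The list of types does not depend on $n$, and the exponents that realize a type are singled out by divisibility conditions and a few exceptional configurations. They note that their linear algebra makes sense for all $\delta$, but treat only $\delta=2$.

We show that the first feature holds for every $\delta$ and in every dimension, and that the second fails for every $\delta\ge4$.

\begin{definition}\label{def:type}
Fix $m,\delta\ge1$. A \emph{type} consists of two integers $s,r$ and a rational polyhedral cone
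\[Q\subset(\R^m)^\delta\times\R^{s\times\delta}\times\R^{r\times\delta}.\]
A \emph{marking} $(a,E)$ of a finite set $A\subset\Z^m$ consists of distinct points $a_1,\dots,a_s\in A$ and a partition $A=E_1\sqcup\dots\sqcup E_r$. The \emph{cone} $C(Q;a,E)$ is the set of $w\in\R^A$ for which there is $(v,g,h)\in Q$ with
\begin{equation}\label{eq:cone}
w_{a_i}+\ip{a_i}{v_j}=g_{ij},\qquad w_k+\ip{k}{v_j}\ge h_{lj}\qquad\text{for all $i,j,l$ and all }k\in E_l .
\end{equation}
\end{definition}

The $v_j$ are the valuations of the nodes. The cone $Q$ prescribes the ties, visible or hidden, among the marked terms, and it prescribes the heights that the other terms must respect. The exponents do not appear in $Q$. Example~\ref{ex:III} puts the hidden ties of~\cite{DHT} in this form.

By a \emph{residue class} we mean a set $c+d\Z$ with $c,d\in\Z$. Single integers are included, as the case $d=0$.

\begin{theorem}\label{thm:univariate}
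For every $\delta$ there are a finite list of types and an integer $N$ with the following property. For every $n\ge2\delta$, the set $\T(Sev_n^\delta)$ is a union of cones $C(Q;a,E)$, where $Q$ is in the list and each $E_l$ is the intersection of $\{0,\dots,n\}$ with a Boolean combination of at most $N$ residue classes. In particular, for fixed $\delta$ it is a union of polynomially many convex cones.
\end{theorem}

This comes from a general statement. Fix a finite nonempty set $I\subset\N^m$ and a constructible set $\cS\subset(\C^I)^\delta$. The \emph{jet} of $f=\sum c_kx^k$ at a point $b$ of the torus is the vector $(\sum_kc_kk^\alpha b^k)_{\alpha\in I}$ of its derivatives in logarithmic coordinates. Let $\Sigma_A^\circ\subset(\C^*)^A$ be the set of $f$ whose jets at some $\delta$ distinct points of the torus form an element of $\cS$. Let $\Sigma_A$ be its Zariski closure. Suitable choices of $\cS$ give the varieties of plane curves or hypersurfaces with at least $\delta$ nodes, the analogous varieties for cusps and higher singularities, coincident root loci, and the loci where critical values coincide.

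\begin{theorem}\label{thm:general}
Fix $m$, $\delta$, $I$ and $\cS$. There is a finite list of types such that, for every finite $A\subset\Z^m$,
\[\T(\Sigma_A)=\bigcup C(Q;a,E),\]
where $Q$ runs over the list and $(a,E)$ runs over the admissible markings of $A$.
\end{theorem}

Admissibility is defined in Definition~\ref{def:admissible}. Apart from a linear feasibility condition, it asks for points $\beta_1,\dots,\beta_\delta\in(\C^*)^m$ that satisfy equations and inequations of bounded degree in the exponents $k$ and the powers $\beta_j^k$. Neither the number of points of $A$ nor their size is bounded. A finiteness theorem in a similar spirit, for the multiple roots of polynomials with fixed coefficients and varying exponents, is due to Amoroso, Sombra and Zannier~\cite{ASZ}.

We turn to the arithmetic. For integers $p,q\ge1$ put $n=30p+30q+5$, and define $\omega(p,q)\in\Z^{n+1}$ by
\begin{equation}\label{eq:omega}
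\omega(p,q)_k=\begin{cases}
0&\text{if }k\in\{0,\ 15q-5,\ n\},\\
1&\text{if }k\in\{1,\ 15p+15q+6\},\\
2&\text{if }k=5p+7,\\
5&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:square}
The vector $\omega(p,q)$ lies in $\T(Sev_n^4)$ if and only if $q=p^2$.
\end{theorem}

The same holds for every $\delta>4$ once $\delta-4$ edges of length two are appended to the Newton polygon. The existential theory of $\N$ with addition and divisibility is decidable~\cite{Be,Li}, while Hilbert's tenth problem is not~\cite{Ma}. Hence $q=p^2$ is not equivalent to any system of linear, divisibility and gcd conditions, even with auxiliary unknowns. The conditions used in~\cite{DHT} are of this kind.

More is true. Consider vectors $W(y)\in\Z^{n(y)+1}$, indexed by tuples $y$ of positive integers, whose Newton polygons have fixed slopes. We call them a \emph{linear family} if all the points $(k,W(y)_k)$ lie at one fixed height above the polygon, with a fixed number of exceptions. The exceptions include the vertices. They must have fixed heights above the polygon, and their abscissas must be affine functions of $y$. The vectors $\omega(p,q)$ are an example.

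\begin{theorem}\label{thm:H10}
There is an integer $\delta_0$ with the following property. For every $\delta\ge\delta_0$ and every recursively enumerable set $U\subset\Z_{>0}$ there is a linear family $W$ such that
\[U=\{y_0 : W(y_0,y)\in\T(Sev^\delta_{n(y_0,y)})\text{ for some }y\}.\]
In particular, for such a $\delta$ no algorithm decides whether a linear family contains the vector of valuations of a polynomial with $\delta$ double roots.
\end{theorem}

Theorems~\ref{thm:univariate} and~\ref{thm:general} describe tropical varieties as sets, as does the main theorem of~\cite{DHT}. Their proofs do not produce the list of types explicitly. We do not decide whether Theorem~\ref{thm:square} has an analogue for $\delta=3$.

Theorem~\ref{thm:general} is the conjunction of two inclusions, Theorems~\ref{thm:necessary} and~\ref{thm:sufficient}. The main step is to show that membership in $\T(\Sigma_A)$ has a certificate whose size does not depend on $A$. A theorem of Bhardwaj and van den Dries~\cite{BvdD} then separates the polyhedral part of a certificate from its algebraic part. In one variable, the residue classes come from Schmidt's uniform version of the Skolem--Mahler--Lech theorem~\cite{Sch}.

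Section~\ref{sec:tools} collects general results over valued fields. Section~\ref{sec:cones} constructs the list of types, and Sections~\ref{sec:necessary} and~\ref{sec:sufficient} prove the two inclusions. Section~\ref{sec:four} proves Theorems~\ref{thm:square} and~\ref{thm:H10}; it uses nothing from the earlier sections except Lemma~\ref{lem:fundamental}. Two technical lemmas are proved in the appendices.

\section{Results on linear and exponential equations}\label{sec:tools}

Let $K=\C(\!(t)\!)$ and $\cO=\C[[t]]$, and let $\K$ be the field of Puiseux series. We fix $m,\delta,I,\cS$ and put $R=\delta\,|I|$. A quantity is \emph{bounded} if it is bounded in terms of $m$, $\delta$ and $I$.

\subsection{Unit combinations}

A \emph{unit combination} of a finite family of vectors is a linear combination all of whose coefficients lie in $\cO^\times$. The next lemma is a variant of the description of a tropical linear space near a basis; compare~\cite{Ri} and~\cite[Section~2]{DHT}.

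\begin{lemma}\label{lem:core}
Let $(N_k)_{k\in A}$ be a finite family in $K^R$, and let $\Lambda$ be its $\cO$-span.
\begin{itemize}
\item[i)] If a subfamily spans $\Lambda$, then each of its unit combinations is a unit combination of the whole family.
\item[ii)] Each unit combination of the whole family is a unit combination of a subfamily that spans $\Lambda$ and has at most $2R$ members.
\end{itemize}
\end{lemma}

\begin{proof}
i) Add the missing vectors one at a time. If $N=\sum\lambda_kN_k$ with $\lambda_k\in\cO$, and the $\varepsilon_k$ are units, then
$\sum\varepsilon_kN_k=cN+\sum(\varepsilon_k-c\lambda_k)N_k$.
This is a unit combination for general $c\in\C$.

ii) By Nakayama's lemma some subfamily $(N_i)_{i\in S_0}$, with $|S_0|\le R$, is a basis of $\Lambda$. Write $N_k=\sum_{i\in S_0}\lambda_{ki}N_i$. A unit combination $J=\sum\varepsilon_kN_k$ has coordinates $\mu_i=\varepsilon_i+\sum_{k\notin S_0}\varepsilon_k\lambda_{ki}$. Whenever $\mu_i$ is not a unit, there is $k\notin S_0$ such that $\lambda_{ki}$ is a unit; choose one. Let $S_1$ be the set of chosen indices. For general $c_k\in\C$, the expression
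\[J=\sum_{k\in S_1}c_kN_k+\sum_{i\in S_0}\Big(\mu_i-\sum_{k\in S_1}c_k\lambda_{ki}\Big)N_i\]
is a unit combination.
\end{proof}

\subsection{Valuations of exponential sums}

We use coordinates $y=(\kappa,u)$ on $\C^m\times\C^\delta$. Let $z=(z_1,\dots,z_\delta)$ with $z_j\in(t\cO)^m$. Define $X_j(y)\in K^R=(K^I)^\delta$ to be the vector whose $j$-th component is
\[\big(u_j\,\kappa^\alpha\exp\ip{\kappa}{z_j}\big)_{\alpha\in I}\]
and whose other components are zero.

\begin{lemma}\label{lem:levels}
There is a bounded integer $D\ge1$ with the following property. For any $z$ and any $c_{j\alpha}\in K$, let
\[G(y)=\sum_{j,\alpha}c_{j\alpha}\,u_j\,\kappa^\alpha\exp\ip{\kappa}{z_j}.\]
Then $\val G$ takes at most $D$ values on $\C^{m+\delta}$, counting $\infty$. For each $h\in\Z\cup\{\infty\}$, the set $\{y:\val G(y)\ge h\}$ is the common zero set of polynomials of degree at most $D$.
\end{lemma}

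The proof is in Appendix~\ref{app:levels}. Let $\cP\subset\C[y]$ be the space of polynomials of degree at most $D$.

Let $\Lambda\subset K^R$ be a finitely generated $\cO$-module of rank $\rho$. Extend a basis of $\Lambda$ to a basis of $K^R$, and let $\varphi_1,\dots,\varphi_R$ be the coordinate forms. Then
\begin{equation}\label{eq:Lambda}
\Lambda=\{x : \val\varphi_i(x)\ge0\text{ for }i\le\rho,\quad \val\varphi_i(x)=\infty\text{ for }i>\rho\}.
\end{equation}
Applying Lemma~\ref{lem:levels} to each coordinate gives the following.

\begin{corollary}\label{cor:closed}
For any $z$, any $B\subset\{1,\dots,\delta\}$ and any integers $h_j$, the set of $y$ with $\sum_{j\in B}t^{h_j}X_j(y)\in\Lambda$ is the zero set of a subspace of $\cP$.
\end{corollary}

\subsection{Two uniformity theorems}

Consider the following first order structure. It is the field $K$ with predicates for $\cO$, $\C$ and $t^\Z$, and with a function $\cO^\nu\to\cO$ for each power series over $\cO$ whose coefficients tend to zero. \emph{Definable} will mean definable with parameters in this structure. The exponential on $t\cO$ is definable, because the coefficients of $\exp(tx)$ tend to zero.

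\begin{theorem}[Bhardwaj and van den Dries~\cite{BvdD}]\label{thm:BvdD}
Every definable subset of $\C^\nu$ is constructible. Every definable subset of $(t^\Z)^\nu$ is the image of a subset of $\Z^\nu$ that is definable in the ordered group $\Z$.
\end{theorem}

\begin{corollary}\label{cor:rect}
Let $\cW\subset\C^\nu\times\Z^{\nu'}$ be such that $\{(\xi,t^\gamma):(\xi,\gamma)\in\cW\}$ is definable. Suppose that $\cW$ is stable under $(\xi,\gamma)\mapsto(\xi,M\gamma)$ for all integers $M\ge1$. Then there are finitely many pairs $(Z,Q)$, with $Z\subset\C^\nu$ constructible and $Q\subset\R^{\nu'}$ a rational polyhedral cone, such that the following are equivalent for $(\xi,\gamma)\in\C^\nu\times\Q^{\nu'}$:
\begin{itemize}
\item[i)] $(\xi,M\gamma)\in\cW$ for some integer $M\ge1$;
\item[ii)] $(\xi,\gamma)\in Z\times\relint Q$ for one of the pairs.
\end{itemize}
\end{corollary}

\begin{proof}
Each fiber $\cW_\xi$ is definable in the ordered group $\Z$, so there are at most countably many different fibers. The set of $\xi$ with a given fiber is definable, hence constructible. A cover of a complex variety by countably many constructible sets has a finite subcover. Indeed, each irreducible component has a dense open subset that lies in one of the sets, and one concludes by induction on the dimension. So there are finitely many fibers.

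By Presburger's quantifier elimination, a fiber is a Boolean combination of conditions $\ell(\gamma)\ge c$ and $\ell(\gamma)\equiv c\pmod d$, with integral linear forms $\ell$. Condition i) holds if and only if $M!\,\gamma\in\cW_\xi$ for all large $M$. This depends only on the signs of the numbers $\ell(\gamma)$. Thus, for each fiber, i) defines the rational points of a union of relatively open cells of a rational central arrangement.
\end{proof}

\begin{theorem}[Schmidt~\cite{Sch}; see also~\cite{AV}]\label{thm:Schmidt}
The zero set of a complex linear recurrence sequence indexed by $\Z$ is a union of residue classes, whose number is bounded in terms of the order of the recurrence alone.
\end{theorem}

\section{Defining the cones}\label{sec:cones}

\subsection{Notation and basic facts}

Call $w\in\Z^A$ \emph{realizable} if there are a polynomial $f=\sum_{k\in A}c_kx^k$ over $K$ with $\val c_k=w_k$, and distinct points $b_1,\dots,b_\delta\in(K^*)^m$, such that the jets of $f$ at the $b_j$ form an element of $\cS(K)$.

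\begin{lemma}\label{lem:fundamental}
The rational points of $\T(\Sigma_A)$ are dense in it, and they are exactly the valuations of the elements of $\Sigma_A^\circ(\K)$. Equivalently, they are the vectors that have a realizable positive integer multiple.
\end{lemma}

\begin{proof}
The set $\T(\Sigma_A)$ is the support of a rational fan. The set $\Sigma_A^\circ$ is constructible, so it contains a dense open subset of each component of $\Sigma_A$. The $\K$-points of an irreducible variety that lie over a given rational point of its tropicalization are Zariski dense~\cite[Section~3.2]{MS}. For the last assertion, substitute a power of $t$ for $t$.
\end{proof}

For $m=1$, $I=\{0,1\}$, $\cS=\{0\}$ and $A=\{0,\dots,n\}$, the variety $\Sigma_A$ is the intersection of $Sev_n^\delta$ with the torus.

\begin{example}\label{ex:III}
Take $m=1$, $\delta=2$, $s=5$ and $r=2$. Define $Q$ by $v_1=v_2$, by requiring $g_{ij}$ and $h_{lj}$ to be independent of $j$, and by
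\[g_{1j}=g_{2j}=g_{3j}=h_{1j}\ \le\ g_{4j}=g_{5j}=h_{2j}.\]
Let $E_1$ be the trace on $\{0,\dots,n\}$ of a residue class that contains $a_1,a_2,a_3$ and misses $a_4,a_5$, and let $E_2$ be its complement. Then~\eqref{eq:cone} expresses the conditions of type III in~\cite{DHT}, with marked cell $\{a_1,a_2,a_3\}$ and hidden tie $\{a_4,a_5\}$. Our cones are coarser than theirs, since we do not record the unmarked cells.
\end{example}

Any points $b_1,\dots,b_\delta\in(K^*)^m$ can be written uniquely, coordinate by coordinate, as
\begin{equation}\label{eq:b}
b_j=t^{v_j}\beta_j\exp z_j,\qquad v_j\in\Z^m,\quad\beta_j\in(\C^*)^m,\quad z_j\in(t\cO)^m.
\end{equation}
For $w\in\Z^A$, $k\in A$ and $B\subset\{1,\dots,\delta\}$ we put
\[y(k)=(k,\beta_1^k,\dots,\beta_\delta^k),\qquad \gamma_j(k)=w_k+\ip{k}{v_j},\qquad N_k^B=\sum_{j\in B}t^{\gamma_j(k)}X_j(y(k)).\]
We write $N_k$ when $B=\{1,\dots,\delta\}$. This is the vector of jets of $t^{w_k}x^k$ at $b_1,\dots,b_\delta$. Therefore \emph{$w$ is realizable if and only if, for some distinct points $b_j$, a unit combination of $(N_k)_{k\in A}$ lies in $\cS(K)$.}

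\subsection{The list of types}

Put
\[r_0=\big(D^{R\delta}(R\delta^2+1)\big)^\delta,\qquad s_0=2R+r_0\dim\cP .\]
A \emph{format} $F$ consists of integers $s\le s_0$ and $r\le r_0$ together with, for each $l=1,\dots,r$, a partition $\pi_l$ of $\{1,\dots,\delta\}$ and a subset $T_l\subset\{1,\dots,s\}$. There are finitely many formats.

We now let the vectors $y(a_i)$ vary freely. For a format $F$, consider points $(\xi,\gamma)$ with
\begin{align*}
\xi&=(\beta,y_1,\dots,y_s)\in(\C^*)^{m\delta}\times(\C^{m+\delta})^s,\\
\gamma&=(v,g,h)\in(\Z^m)^\delta\times\Z^{s\times\delta}\times\Z^{r\times\delta}.
\end{align*}
Let $\cW_F$ be the set of those for which some $z\in(t\cO)^{m\delta}$ satisfies the following conditions, where $Y_i=\sum_jt^{g_{ij}}X_j(y_i)$.
\begin{itemize}
\item[(W1)] The points $b_j$ given by~\eqref{eq:b} are distinct.
\item[(W2)] Some unit combination of $Y_1,\dots,Y_s$ lies in $\cS(K)$.
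\item[(W3)] For all $l$, all $i\in T_l$ and all $B\in\pi_l$, the vector $\sum_{j\in B}t^{h_{lj}}X_j(y_i)$ lies in $\cO Y_1+\dots+\cO Y_s$.
\item[(W4)] For all $l$, all $i\in T_l$ and all $B\in\pi_l$, the number $g_{ij}-h_{lj}$ is the same for all $j\in B$.
\end{itemize}
These are definable conditions on $(\xi,t^\gamma,z)$. The substitution $t\mapsto t^M$ shows that $\cW_F$ is stable under $\gamma\mapsto M\gamma$. So Corollary~\ref{cor:rect} gives finitely many pairs $(Z,Q)$ for each $F$. Let $\cL$ be the finite set of all triples $(F,Z,Q)$ obtained in this way. Its cones $Q$ form our list of types. The support $A$ plays no role in this construction.

\begin{definition}\label{def:admissible}
A marking $(a,E)$ of $A$ is \emph{admissible} for $(F,Z,Q)\in\cL$ if there is $\beta\in(\C^*)^{m\delta}$ such that:
\begin{itemize}
\item[i)] $(\beta,y(a_1),\dots,y(a_s))\in Z$;
\item[ii)] for each $l$, every element of $\cP$ that vanishes at $y(a_i)$ for all $i\in T_l$ vanishes at $y(k)$ for all $k\in E_l$;
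\item[iii)] the system~\eqref{eq:cone} has a solution with $(v,g,h)\in\relint Q$.
\end{itemize}
\end{definition}

\section{Necessary conditions}\label{sec:necessary}

In this section $w\in\Z^A$ is realizable, $b_1,\dots,b_\delta$ are points that witness this, and $\Lambda$ is the $\cO$-span of $(N_k)_{k\in A}$. Call a set of the form $\{k\in A:P(y(k))=0\}$, with $P\in\cP$, a \emph{basic set}. Given $E\subset A$ and a partition $\pi$ of $\{1,\dots,\delta\}$, call $(E,\pi)$ \emph{aligned} if $\ip{k}{v_j-v_{j'}}$ is independent of $k\in E$ whenever $j$ and $j'$ lie in the same block of $\pi$.

\begin{proposition}\label{prop:split}
There are aligned pairs $(E_l,\pi_l)$, for $l=1,\dots,r$ with $r\le r_0$, that satisfy the following.
\begin{itemize}
\item[i)] The $E_l$ are nonempty and partition $A$. Each of them is a Boolean combination of a bounded number of basic sets.
\item[ii)] Let $h_{lj}=\min_{k\in E_l}\gamma_j(k)$. Then $\sum_{j\in B}t^{h_{lj}}X_j(y(k))\in\Lambda$ for all $k\in E_l$ and all $B\in\pi_l$.
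\end{itemize}
\end{proposition}

\begin{proof}
Choose linear forms $\varphi_i$ as in~\eqref{eq:Lambda}. We describe a way to split an aligned pair $(E,\pi)$, and we apply it first to $A$ with the partition into singletons.

Choose an element $j_B$ in each block $B$. Since the pair is aligned, the integers $d_j=\gamma_j(k)-\gamma_{j_B}(k)$, for $j\in B$, do not depend on $k\in E$. Hence
\[N_k^B=t^{\gamma_{j_B}(k)}X^B(y(k)),\qquad\text{where }X^B=\sum_{j\in B}t^{d_j}X_j .\]
By Lemma~\ref{lem:levels}, $E$ splits into at most $D^{R\delta}$ parts on each of which all the numbers
\[n_{iB}=\val\varphi_i\big(X^B(y(k))\big)\]
are constant. Fix one part. A \emph{tie} is an equation in $k$ of the form
\[\ip{k}{v_{j_B}}+n_{iB}=\ip{k}{v_{j_{B'}}}+n_{iB'},\]
with $B\ne B'$ and $n_{iB},n_{iB'}$ finite. There are at most $R\delta^2$ ties. Order them, and group the elements of the part according to the first tie that they satisfy. Each group is aligned for the partition obtained from $\pi$ by merging $B$ and $B'$, and we split it again with that partition. The elements that satisfy no tie form a \emph{terminal} set, which keeps the partition $\pi$.

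The number of blocks drops at each repetition, so the process yields at most $r_0$ nonempty terminal sets $E_l$. The conditions that define them are level sets from Lemma~\ref{lem:levels}, affine equations in $k$, and negations of such equations. Their number is bounded, which proves i).

Let $k\in E_l$. For each $i$, the finite numbers among
\[\val\varphi_i(N_k^B)=\gamma_{j_B}(k)+n_{iB},\qquad B\in\pi_l,\]
are distinct. So the least of these valuations equals $\val\varphi_i(N_k)$. Since $N_k\in\Lambda$, it follows from~\eqref{eq:Lambda} that $N_k^B\in\Lambda$ for every $B$.

Fix $B$, and take $k\in E_l$ at which $\gamma_{j_B}$ is least. Then $t^{h_{lj_B}}X^B(y(k))\in\Lambda$. By~\eqref{eq:Lambda}, this membership depends only on $h_{lj_B}$ and the numbers $n_{iB}$. So it holds for every $k\in E_l$. Finally $h_{lj}=h_{lj_B}+d_j$ for $j\in B$, which gives ii).
\end{proof}

\begin{theorem}\label{thm:necessary}
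Every point of $\T(\Sigma_A)$ lies in a cone $C(Q;a,E)$, where $(a,E)$ is admissible for some $(F,Z,Q)\in\cL$. If $m=1$, we may also require each $E_l$ to be the intersection of $A$ with a Boolean combination of a bounded number of residue classes.
\end{theorem}

\begin{proof}
For fixed $A$ there are finitely many such cones, and they are closed. By Lemma~\ref{lem:fundamental} it suffices to treat a realizable $w$.

Take $E_l$, $\pi_l$ and $h$ from Proposition~\ref{prop:split}. Choose at most $\dim\cP$ \emph{test points} $k$ in each $E_l$, such that the evaluations at their images $y(k)$ span the same subspace of $\cP^*$ as the evaluations at all of $y(E_l)$. Let $J\in\cS(K)$ be a unit combination of $(N_k)_{k\in A}$, and choose a subfamily as in Lemma~\ref{lem:core}~ii).

Let $a_1,\dots,a_s$ list the indices of this subfamily and all the test points, without repetition. Then $s\le s_0$. Let $T_l$ be the set of $i$ such that $a_i$ is a test point of $E_l$. This defines a format $F$.

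Put $y_i=y(a_i)$ and $g_{ij}=\gamma_j(a_i)$. Then $Y_i=N_{a_i}$, and these vectors span $\Lambda$. Condition (W1) holds by assumption. Condition (W2) follows from Lemma~\ref{lem:core}~i), and (W3) from Proposition~\ref{prop:split}~ii). Condition (W4) holds because $(E_l,\pi_l)$ is aligned.

Thus our point lies in $\cW_F$, and hence in $Z\times\relint Q$ for some $(F,Z,Q)\in\cL$. The vector $(w,v,g,h)$ satisfies~\eqref{eq:cone}. So $w\in C(Q;a,E)$, and conditions i) and iii) of Definition~\ref{def:admissible} hold. Condition ii) holds by the choice of the test points.

Now let $m=1$. The sequences $k\mapsto P(y(k))$ on $\Z$, for $P\in\cP$, form a space of dimension at most $\dim\cP$ that is stable under the shifts $k\mapsto k\pm1$. So each of them is zero or is a linear recurrence sequence of order at most $\dim\cP$. By Theorem~\ref{thm:Schmidt}, each basic set is the intersection of $A$ with a union of a bounded number of residue classes. Proposition~\ref{prop:split}~i) finishes the proof.
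\end{proof}

The Skolem--Mahler--Lech theorem was used to control valuations of recurrent sequences by Garoufalidis~\cite{Ga}, for one sequence at a time.

\section{Sufficient conditions}\label{sec:sufficient}

\begin{theorem}\label{thm:sufficient}
If $(a,E)$ is admissible for $(F,Z,Q)\in\cL$, then $C(Q;a,E)\subset\T(\Sigma_A)$.
\end{theorem}

\begin{proof}
The solutions $(w,v,g,h)$ of~\eqref{eq:cone} with $(v,g,h)\in Q$ form a rational polyhedral cone, which projects onto $C(Q;a,E)$. Its image in $Q$ meets $\relint Q$, so its relative interior maps into $\relint Q$. Since $\T(\Sigma_A)$ is closed and stable under positive scaling, it suffices to treat a positive multiple of each rational point of this relative interior.

Take $\beta$ as in Definition~\ref{def:admissible}. By Corollary~\ref{cor:rect} we may then assume that $(w,v,g,h)$ is integral and that
\[\big(\beta,y(a_1),\dots,y(a_s),v,g,h\big)\in\cW_F .\]
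Choose $z$ satisfying (W1)--(W4), and define the distinct points $b_j$ by~\eqref{eq:b}. By~\eqref{eq:cone} we have $N_{a_i}=Y_i$. Let $\Lambda$ be the $\cO$-span of these vectors. We claim that $N_k\in\Lambda$ for all $k\in A$.

Let $k\in E_l$ and $B\in\pi_l$. By Corollary~\ref{cor:closed}, the set of $y$ such that
\[\sum_{j\in B}t^{h_{lj}}X_j(y)\in\Lambda\]
is cut out by elements of $\cP$. By (W3) it contains $y(a_i)$ for all $i\in T_l$. By Definition~\ref{def:admissible}~ii) it contains $y(k)$.

For $j,j'\in B$, the polynomial $\ip{\kappa}{v_j-v_{j'}}-h_{lj}+h_{lj'}$ lies in $\cP$. By (W4) it vanishes at $y(a_i)$ for all $i\in T_l$, so it vanishes at $y(k)$. Hence the integer $c=\gamma_j(k)-h_{lj}$ is the same for all $j\in B$, and $c\ge0$ by~\eqref{eq:cone}. Therefore
\[N_k^B=t^c\sum_{j\in B}t^{h_{lj}}X_j(y(k))\in\Lambda .\]
Summing over $B\in\pi_l$ proves the claim.

By (W2) and Lemma~\ref{lem:core}~i), some unit combination of $(N_k)_{k\in A}$ lies in $\cS(K)$. So $w$ is realizable.
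\end{proof}

Theorems~\ref{thm:necessary} and~\ref{thm:sufficient} prove Theorems~\ref{thm:univariate} and~\ref{thm:general}. The count of cones in Theorem~\ref{thm:univariate} follows because $s$, $r$ and $N$ are bounded, and residue classes have $O(n^2)$ different traces on $\{0,\dots,n\}$.

\section{Four nodes and Diophantine equations}\label{sec:four}

By Lemma~\ref{lem:fundamental}, an integral vector lies in $\T(Sev_n^\delta)$ if and only if it is the vector of valuations of a polynomial over $\K$ with at least $\delta$ distinct multiple roots.

\subsection{A model polynomial}

Fix integers $p,q\ge1$ and put
\[\mu=3p+3q+1,\qquad n=10\mu-5,\qquad k_1=5\mu+1,\qquad k_2=5p+7 .\]
The six \emph{special} exponents in~\eqref{eq:omega} form the sets $\{0,15q-5,n\}$, $\{1,k_1\}$ and $\{k_2\}$. Their elements are congruent to $0$, $1$ and $2$ modulo $5$, respectively.

Let $F(z,\sigma)$ be a power series over a $\C$-algebra such that $F_z(0,0)=0$ and $F_{zz}(0,0)$ is a unit. There is a unique series $z_F(\sigma)$ without constant term such that $F_z(z_F(\sigma),\sigma)=0$, and $F_z$ is a unit times $z-z_F(\sigma)$. We call $F(z_F(\sigma),\sigma)$ the \emph{critical value} of $F$. By uniqueness, it commutes with homomorphisms of the coefficient algebra.

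Let $\Phi$ be the unique trinomial with support $\{0,15q-5,n\}$ such that $\Phi(e^z)=z^2+O(z^3)$. Let $\Psi=2(x^{k_1}-x)/(k_1-1)$, so that $\Psi(e^z)=2z+O(z^2)$. Put
\[F^*(z,\sigma)=\Phi(e^z)+\sigma\Psi(e^z)+\sigma^2e^{k_2z}.\]
The following lemma is proved in Appendix~\ref{app:model}.

\begin{lemma}\label{lem:model}
The critical value $V^*=\sum V_i^*\sigma^i\in\C[[\sigma]]$ of $F^*$ has $V_i^*=0$ for $i\le3$. Moreover, $V_4^*=0$ if and only if $q=p^2$.
\end{lemma}

\subsection{Counting double roots}

\begin{proposition}\label{prop:upper}
Let $f$ be a Laurent polynomial over $\K$. Suppose that its coefficients at the special exponents have the valuations given in~\eqref{eq:omega}, and that all its other coefficients have valuation at least $5$. Then $f$ has at most five multiple roots of valuation $0$, and at most three if $q\ne p^2$.
\end{proposition}

\begin{proof}
Suppose that $f$ has at least four such roots. We work in a ring $\C[[t^{1/M}]]$ that contains these roots and the coefficients of $f$. Write
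\[f=f_0+tf_1+t^2f_2+t^5f_3,\]
where $f_0,f_1,f_2$ have unit coefficients and are supported on the three sets of special exponents. A bar denotes reduction modulo the maximal ideal.

\emph{Step 1: the residues are fifth roots of unity.} The trinomial $\bar f=\bar f_0$ has no root of multiplicity three. So the multiple roots of $f$ under consideration have distinct residues, and these are double roots of $\bar f_0$. By Hensel's lemma, $f_0'$ has a root with one of these residues. After rescaling $x$ by this root, we may assume that $f_0'(1)=0$ and that $1$ is one of the residues.

A trinomial with given support and a double root at $1$ is unique up to a scalar. Hence each residue $\zeta$ satisfies $\bar f_0(\zeta x)=\bar f_0(x)$. Thus $\zeta^{15q-5}=\zeta^n=1$, and $f_0(\zeta x)=f_0(x)$.

Write the corresponding root as $\zeta e^z$ with $\val z>0$. Since $f_0'(e^z)$ is a unit times $z$, the equation $f'(\zeta e^z)=0$ gives $z\equiv0\pmod t$. Therefore
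\[0=f(\zeta e^z)\equiv f_0(1)+tf_1(\zeta)\pmod{t^2}.\]
It follows that $\bar f_1=cx+c'x^{k_1}$ takes the same value $c''$ at all the residues. If $c''\ne0$, the residues lie on the two distinct circles $|\zeta|=1$ and $|c\zeta-c''|=|c'|$, so there are at most two of them. (Similar arguments with circles appear in~\cite{EVY}.) Hence $c''=0$, and $\zeta^{5\mu}=-c/c'$ for every residue. Taking $\zeta=1$ shows that this constant is $1$. As $\zeta^{10\mu-5}=1$, we get $\zeta^5=1$. In particular there are at most five roots.

\emph{Step 2: congruences for the critical value.} Let $V=\sum V_i\sigma^i$ be the critical value of
\[F(z,\sigma)=f_0(e^z)+\sigma f_1(e^z)+\sigma^2f_2(e^z).\]
For $\zeta^5=1$ we have $f(\zeta e^z)\equiv F(z,\zeta t)\pmod{t^5}$, as series in $z$. At a multiple root $\zeta e^z$, the vanishing of $f'$ gives $z\equiv z_F(\zeta t)\pmod{t^5}$. The vanishing of $f$ then gives $V(\zeta t)\equiv0\pmod{t^5}$.

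So the polynomial $\sum_{i\le4}V_it^ix^i$ vanishes modulo $t^5$ at four fifth roots of unity. Let $\zeta_0$ be the remaining one. The differences of these roots are units, so the polynomial is congruent to $V_4t^4(x^5-1)/(x-\zeta_0)$. This means that
\[V_it^i\equiv\zeta_0^{4-i}V_4t^4\pmod{t^5},\qquad 0\le i\le4 .\]
In particular,
\begin{equation}\label{eq:V}
V_0\equiv V_1\equiv V_2\equiv0\quad\text{and}\quad V_3\equiv\zeta_0tV_4\pmod{t^2}.
\end{equation}

\emph{Step 3: comparison with the model.} We compute modulo $t^2$. Since $f_0(1)=V_0\equiv0$ and $f_0'(1)=0$, we have $f_0\equiv\lambda\Phi$ for a unit $\lambda$. Since $f_1(1)=V_1\equiv0$, we have $f_1\equiv\lambda\lambda'\Psi$ for a unit $\lambda'$. The series $F$ therefore begins with the quadratic form $\lambda z^2+2\lambda\lambda'z\sigma+f_2(1)\sigma^2$, and so $V_2\equiv f_2(1)-\lambda\lambda'^2$. As $V_2\equiv0$, we get $f_2\equiv\lambda\lambda'^2x^{k_2}$.

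Thus $F(z,\sigma)\equiv\lambda F^*(z,\lambda'\sigma)$, and
\[V_i\equiv\lambda\lambda'^{\,i}V_i^*\pmod{t^2}\qquad\text{for all }i.\]
By Lemma~\ref{lem:model}, $V_3\equiv0\pmod{t^2}$. Then~\eqref{eq:V} gives $V_4\equiv0\pmod t$. Hence $V_4^*=0$, that is, $q=p^2$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $q=p^2$, then $\omega(p,q)$ is the vector of valuations of a polynomial with five distinct multiple roots of valuation $0$.
\end{proposition}

\begin{proof}
Let $f^*=\Phi+t\Psi+t^2x^{k_2}$. For $\zeta^5=1$ we have $f^*(\zeta e^z)=F^*(z,\zeta t)$. Put $b_\zeta=\zeta\exp z_{F^*}(\zeta t)$. Then $(f^*)'(b_\zeta)=0$, and $f^*(b_\zeta)=V^*(\zeta t)\in t^5\cO$ by Lemma~\ref{lem:model}.

Let $H=\prod_\zeta(x-b_\zeta)^2$. The five factors of $H$ are pairwise comaximal in $\cO[x]$, and each of them divides $f^*$ modulo $t^5$. So division by $H$ gives $f^*=HP_0+t^5P_1$ with $P_0,P_1\in\cO[x]$ and $\deg P_1<10$. For $P_2\in\C[x]$ of degree $n-10$, the polynomial
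\[f=H(P_0+t^5P_2)=f^*+t^5(HP_2-P_1)\]
has the five multiple roots $b_\zeta$.

We have $\bar H=(x^5-1)^2$ and $n\ge65$. So for $0\le k\le n$, the coefficient of $x^k$ in $\bar HP_2$ is a nonzero linear form in $P_2$. For general $P_2$, all $n+1$ coefficients of $HP_2-P_1$ are therefore units, and $f$ has the required valuations.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} prove Theorem~\ref{thm:square}, because all the roots of a polynomial with valuations $\omega(p,q)$ have valuation $0$.

\subsection{Concatenation}

A \emph{piece} is a vector $(w_0,\dots,w_n)$ with entries in $\{0,\dots,5\}$ and $w_0=w_n=0$. The vectors $\omega(p,q)$ and $o=(0,0,0)$ are pieces.

Let $w^1,\dots,w^\rho$ be pieces with last indices $n_1,\dots,n_\rho$. Let $L$ be the continuous piecewise linear function with $L(0)=0$ that has slopes $0,6,12,\dots$ on consecutive intervals of lengths $n_1,n_2,n_3,\dots$. Define $W=w^1*\dots*w^\rho$ by
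\[W_k=L(k)+w^l_i\qquad\text{for }k=n_1+\dots+n_{l-1}+i,\quad 0\le i\le n_l .\]

\begin{lemma}\label{lem:concat}
Let $W$ be a concatenation of pieces of the form $\omega(p,q)$ or $o$. Give weight $5$ to each $\omega(p,q)$ with $q=p^2$, weight $3$ to every other $\omega(p,q)$, and weight $1$ to each $o$. The number of distinct multiple roots of a polynomial with valuations $W$ is at most the sum of the weights. If no piece has weight $3$, this bound is attained.
\end{lemma}

\begin{proof}
Let $f$ have valuations $W$. Each root of $f$ has valuation $-6(l-1)$ for some $l$. After division by a monomial in $t$ and $x$, the polynomial $f(t^{-6(l-1)}x)$ has valuations $w^l$ on $\{0,\dots,n_l\}$, and valuations at least $6$ elsewhere. If $w^l=\omega(p,q)$, Proposition~\ref{prop:upper} applies to it. If $w^l=o$, its reduction is quadratic, so it has at most one multiple root of valuation $0$. This proves the bound.

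Suppose that no piece has weight $3$. For each piece take a polynomial $f_l$, either from Proposition~\ref{prop:lower} or equal to $(x-1)^2$. The product $\prod_lf_l(t^{6(l-1)}x)$ has the required number of multiple roots. Its coefficient of $x^k$ is a sum over the tuples $(i_l)$ with $0\le i_l\le n_l$ and $\sum i_l=k$. The tuple that fills the pieces in order contributes a term of valuation $W_k\le L(k)+5$. Every other tuple has $\sum6(l-1)i_l\ge L(k)+6$. So the product has valuations $W$.
\end{proof}

In particular, for $\delta\ge4$ the concatenation of $\omega(p,q)$ with $\delta-4$ copies of $o$ lies in the tropical Severi variety for $\delta$ nodes if and only if $q=p^2$.

\begin{proof}[Proof of Theorem~\ref{thm:H10}]
Fix a recursively enumerable set $\mathcal U\subset\Z_{>0}^2$ whose sections $\{y_0:(c,y_0)\in\mathcal U\}$ include all recursively enumerable subsets of $\Z_{>0}$. By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Ma}, $(c,y_0)\in\mathcal U$ if and only if a fixed polynomial equation, with parameters $c$ and $y_0$, has a solution in positive integers.

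Write this equation as an equality of two nonzero polynomials with nonnegative integer coefficients. By introducing unknowns for the intermediate products, we obtain equations of the form $y_1y_2=y_3$ and one equation $\ell_1=\ell_2$ between affine forms. With new unknowns $x_1,x_2$, replace each equation $y_1y_2=y_3$ by
\[x_1=y_1^2,\qquad x_2=y_2^2,\qquad x_1+x_2+2y_3=(y_1+y_2)^2 .\]
Replace $\ell_1=\ell_2$ by $x_3=\ell_1^2$ and $x_3=\ell_2^2$.

The result is a system $q_l=p_l^2$, for $l=1,\dots,\rho$. Here $p_l$ and $q_l$ are nonzero affine forms, with nonnegative integer coefficients, in $c$, $y_0$ and a tuple $y$ of positive unknowns. So they take positive values. Put $\delta_0=5\rho$.

Given $U$ and $\delta\ge\delta_0$, fix $c$ so that the corresponding section of $\mathcal U$ is $U$, and put
\[W(y_0,y)=\omega(p_1,q_1)*\dots*\omega(p_\rho,q_\rho)*\underbrace{o*\dots*o}_{\delta-\delta_0}.\]
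This is a linear family. By Lemma~\ref{lem:concat}, $W(y_0,y)$ lies in the tropical Severi variety for $\delta$ nodes if and only if $q_l=p_l^2$ for all $l$. This proves the first assertion. For the second, take a set $U$ that is not recursive, and consider the families $W(y_0,\cdot)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:levels}}\label{app:levels}

Since $z_j\in(t\cO)^m$, we can write $G=\sum_nG_n(y)t^n$ with $G_n\in\C[y]$. For an irreducible variety $Y\subset\C^{m+\delta}$, let $n_Y$ be the least $n$ such that $G_n$ does not vanish identically on $Y$. Put $n_Y=\infty$ if there is no such $n$. The following Noetherian argument is in the spirit of Denef and van den Dries~\cite{DvdD}.

\begin{lemma}\label{lem:leading}
For each $d$ there is $d'$, depending only on $d,m,\delta,I$, with the following property. If $\deg Y\le d$ and $n_Y<\infty$, then $G_{n_Y}$ agrees on $Y$ with a polynomial of degree at most $d'$.
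\end{lemma}

\begin{proof}
Fix a graded monomial order $\prec$. The variety $Y$ is cut out by equations of degree at most $d$. By the standard bounds for radicals~\cite{vdDS} and for Gr\"obner bases~\cite{Du}, its ideal has a Gr\"obner basis whose degree is bounded in terms of $d$ and $m+\delta$. So finitely many initial ideals occur, and we may fix one, with minimal generators $y^{\mu_i}$. Monomials outside it are called standard.

Take indeterminates $\eta=(\eta_{i\mu})$ and form the polynomials
\[y^{\mu_i}+\sum_{\mu\prec\mu_i}\eta_{i\mu}y^\mu .\]
For each monomial in $y$, fix a remainder on division by these polynomials. It is a $\C[\eta]$-linear combination of standard monomials of no greater degree. Extend this assignment linearly to $\C[y]$. When $\eta$ is specialized to the coefficients of the reduced Gr\"obner basis of the ideal of $Y$, the assignment becomes the normal form modulo that ideal.

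Take further indeterminates $\mathbf z=(\mathbf z_1,\dots,\mathbf z_\delta)$, where each $\mathbf z_j$ is an $m$-tuple. Let $\mathcal R=\C[\eta][[\mathbf z]]$, and let $\mathfrak a\subset\mathcal R$ be the ideal generated by $\mathbf z$. Consider the $R$ series
\[u_j\kappa^\alpha\exp\ip{\kappa}{\mathbf z_j}\in\C[y][[\mathbf z]].\]
Take remainders of all their coefficients, and write the resulting vector as $\sum_\mu\psi_\mu y^\mu$, with $y^\mu$ standard and $\psi_\mu\in\mathcal R^R$.

Put $d_0=1+\max_{\alpha\in I}|\alpha|$. The terms of degree $i$ in $\mathbf z$ have degree at most $i+d_0$ in $y$. Hence $\psi_\mu\in\mathfrak a^{|\mu|-d_0}\mathcal R^R$ for $|\mu|\ge d_0$. Let $\mathcal M\subset\mathcal R^R$ be the submodule generated by all the $\psi_\mu$. The ring $\mathcal R$ is Noetherian, so the Artin--Rees lemma gives $\mathcal M\cap\mathfrak a^i\mathcal R^R\subset\mathfrak a\mathcal M$ for large $i$. Thus there is $d'$ such that
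\[\psi_\mu\in\mathfrak a\mathcal M\qquad\text{whenever }|\mu|>d'.\]
This $d'$ depends only on the initial ideal and on $m,\delta,I$.

Now specialize $\eta$ as above, and specialize $\mathbf z$ to $z$. This is a ring homomorphism $\mathcal R\to\cO$ that sends $\mathfrak a$ into $t\cO$. Pairing with $(c_{j\alpha})$ gives an $\mathcal R$-linear map $\lambda:\mathcal R^R\to K$. The normal form of $G_n$ is the coefficient of $t^n$ in $\sum_\mu\lambda(\psi_\mu)y^\mu$. Therefore $n_Y=\min_\mu\val\lambda(\psi_\mu)$, and $\lambda(\mathcal M)\subset t^{n_Y}\cO$. For $|\mu|>d'$ we get $\val\lambda(\psi_\mu)>n_Y$. So the normal form of $G_{n_Y}$ has degree at most $d'$.
\end{proof}

To prove Lemma~\ref{lem:levels}, we build a family of irreducible varieties, starting with $\C^{m+\delta}$. Whenever $Y$ is in the family and $n_Y<\infty$, we add the irreducible components of $Y\cap\{G_{n_Y}=0\}$. The dimension drops at each step. By Lemma~\ref{lem:leading} and B\'ezout's inequality, the family has a bounded number of members, and their degrees are bounded.

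On a member $Y$ we have $\val G\ge n_Y$. If $Y$ has the least dimension among the members that contain a point $y$, then $\val G(y)=n_Y$. So $\val G$ takes a bounded number of values, and
\[\{y:\val G(y)\ge h\}=\bigcup_{n_Y\ge h}Y .\]
This union is cut out by polynomials of degree at most $\sum_Y\deg Y$. \qed

\section{Proof of Lemma~\ref{lem:model}}\label{app:model}

Completing the square in $\sigma$ gives
\[F^*=e^{k_2z}\Big(\sigma+\tfrac12e^{-k_2z}\Psi(e^z)\Big)^2+\Delta(z),\qquad\Delta(z)=\Phi(e^z)-\tfrac14e^{-k_2z}\Psi(e^z)^2 .\]
In the algebra $\C[[z,\sigma]]/(F^*_z,F^*_\sigma)$ we can eliminate either variable. Eliminating $z$ gives $\C[[\sigma]]/(dV^*/d\sigma)$, and eliminating $\sigma$ gives $\C[[z]]/(d\Delta/dz)$. Since $V^*(0)=\Delta(0)=0$, comparing dimensions shows that $\ord V^*=\ord\Delta$.

Let $i_1,i_2,i_3$ be distinct integers. Exactly one linear combination of $e^{i_1z},e^{i_2z},e^{i_3z}$ equals $z^2+O(z^3)$. It is twice the second divided difference of $i\mapsto e^{iz}$, namely
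\[2\sum_{\nu\ge0}\mathsf h_\nu(i_1,i_2,i_3)\frac{z^{\nu+2}}{(\nu+2)!},\]
where $\mathsf h_\nu$ is the complete symmetric polynomial of degree $\nu$. If $i_1+i_2+i_3=0$, this equals
\begin{equation}\label{eq:tri}
z^2+\frac{i_1^2+i_2^2+i_3^2}{24}\,z^4+O(z^5).
\end{equation}

The Laurent polynomials $x^{k_2-k_1-1}\Phi$ and $\frac14x^{-k_1-1}\Psi^2$ are trinomials, and both equal $z^2+O(z^3)$ at $x=e^z$. Their exponents are, respectively,
\[5\,(-2p-3q,\ -2p-1,\ 4p+3q+1)\qquad\text{and}\qquad5\,(-\mu,\ 0,\ \mu).\]
Both triples have sum zero, and
\[(2p+3q)^2+(2p+1)^2+(4p+3q+1)^2-2(3p+3q+1)^2=6(p^2-q).\]
The difference of the two trinomials at $x=e^z$ is $e^{(k_2-k_1-1)z}\Delta(z)$. So~\eqref{eq:tri} gives
\[\Delta(z)=\tfrac{25}{4}(p^2-q)\,z^4+O(z^5).\]
Hence $\ord V^*\ge4$, with strict inequality exactly when $q=p^2$. \qed

\end{document}
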